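\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\EC}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\TC}{\mathcal{T}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\Uthick}{\dot{\mathcal{U}}}
\newcommand{\OM}{\mathbb{O}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\NH}{\mathrm{NH}}
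\newcommand{\pol}{\mathrm{Pol}}
\newcommand{\sym}{\mathrm{Sym}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\HOM}{\mathrm{HOM}}
\newcommand{\END}{\mathrm{END}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\title{A short proof of the categorification of quantum \texorpdfstring{$\mathfrak{sl}(2)$}{sl(2)}\\ at prime roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove the theorem of Elias and Qi that the $p$-DG thick calculus categorifies the Beilinson-Lusztig-MacPherson form of quantum $\mathfrak{sl}_2$. One filtration, by the number of cups in a diagram, replaces both the Sto\v{s}i\'{c} formula and the theory of positive $p$-DG algebras.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}

The aim of this paper is a short proof of the main theorem of Elias and Qi \cite[Theorem 6.2]{EQ2}. They place a $p$-differential on the thick calculus $\Uthick$ of \cite{KLMS}. Their theorem identifies its $p$-DG Grothendieck ring with the integral form $\dot U$ of quantum $\mathfrak{sl}_2$ from \cite{BLM}, specialized to
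\[
\OM=\Z[q]/(1+q^2+\dots+q^{2(p-1)}),
\]
and realizes Lusztig's canonical basis by representable modules.

The proof in \cite{EQ2}, which is the only one we know of, has three stages. First the differential is computed on thick splitters, cups, caps and crossings. Next, the idempotents of the Sto\v{s}i\'{c} formula, which decomposes $\EC^{(a)}\FC^{(b)}\one_n$, are shown to give a filtration compatible with the differential. This means going through the long diagrammatic arguments of \cite{KLMS} again with an extra dot. Finally, the Grothendieck group is read off from a general statement about positively graded $p$-DG algebras.

None of these stages is needed here. Instead of decomposing $\EC^{(a)}\FC^{(b)}\one_n$, we filter the morphisms into it by their number of cups. The only cups and crossings we differentiate are thin ones, and no case distinction on the weight $n$ arises. We obtain the whole theorem, for every prime, though not the explicit idempotent filtration of \cite[Proposition 6.3]{EQ2}.

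\subsection{A brief summary}

In \S\ref{sec-thick} we recall the definitions and state the results that we quote. From categorification these are the differential on the thin calculus \cite{EQ1} and two theorems that involve no differential: the diagram basis of Khovanov and Lauda \cite{KL}, and Lauda's categorification at generic $q$ \cite{Lau}. We also describe divided powers as coinvariants, which lets us work with thin diagrams throughout.

The main work is in \S\ref{sec-standard}. Each layer of the cup filtration is an exterior power of the space of dotted cups, tensored with a ``standard module'' (Proposition~\ref{prop-layers}). For $\EC^{(a)}\FC^{(b)}$ this is a tensor product of $p$-DG objects. For $\FC^{(b)}\EC^{(a)}$ the differential on the $j$-th layer has an extra term $j\omega$. This term vanishes if $p$ divides $j$, and otherwise the whole layer is acyclic (Corollary~\ref{cor-layers}). That dichotomy takes the place of the Sto\v{s}i\'{c} formula.

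In \S\ref{sec-main} we deduce that the classes of the $\EC^{(a)}\FC^{(b)}\one_n$ span the Grothendieck group. The theorem, stated as Theorem~\ref{thm-main}, then follows without checking any relation of $\dot U$.

\subsection{Positivity and stratification}

There is a further reason to avoid the third stage above. It is modeled on \cite[Corollary 2.18]{EQ1}, according to which the Grothendieck group of a positive $p$-DG algebra is spanned by the classes of its indecomposable projectives. Qi \cite{Qi2} has recently given counterexamples to that statement, and has proved it for algebras that vanish in degrees strictly between $0$ and $2p-2$. This hypothesis fails for the indecomposables of $\Uthick$, since the cup $\one_0\to\EC\FC\one_0$ has degree one. The cup filtration reduces the question to rings of symmetric functions, which have no \emph{cycles} in those degrees, and that is enough.

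Several ingredients come from earlier work. Without a differential, the standard modules are those of Brundan's theory of graded triangular bases \cite{Bru} (see also \cite{BWW}), and they lift Wang's PBW basis \cite{Wang}. Qi and Sussan \cite{QS} computed Grothendieck groups of $p$-DG quasi-hereditary algebras by stratification, and proposed extending this to standardly stratified algebras. The use of $2p-2$ consecutive grading shifts as a simple-minded collection is taken from \cite{Qi2}. Lemma~\ref{lemma-EE}, the first formula of Lemma~\ref{lemma-dif-cups} and equation \eqref{eqn-chi} are essentially in \cite{EQ2}, and we prove them directly. Our contribution is the description of the differential on the layers and its use to compute the Grothendieck group.

\section{The thick calculus and its derived category}\label{sec-thick}

Throughout, $\Bbbk$ is a field of characteristic $p>0$. A \emph{$p$-complex} is a graded module over $H=\Bbbk[\dif]/(\dif^p)$, where $\deg\dif=2$. We write $q$ for the upward grading shift.

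\subsection{Review of the thin calculus}

The objects of Lauda's 2-category $\UC$ \cite{Lau} are the weights $n\in\Z$. Its 1-morphisms are words in $\EC$ and $\FC$, which we call \emph{thin words}. Its 2-morphisms are linear combinations of oriented dotted diagrams, read upward, modulo isotopy and local relations. We omit formal sums and shifts of words, as they do not affect module categories. The cups and caps are
\[
\eta\colon\one_n\to\EC\FC\one_n,\qquad \eta'\colon\one_n\to\FC\EC\one_n,\qquad
\epsilon\colon\FC\EC\one_n\to\one_n,\qquad \epsilon'\colon\EC\FC\one_n\to\one_n .
\]

\emph{We number the strands of $\EC^a$ from the left and those of $\FC^b$ from the right.} The dots $x_i$ and crossings $\tau_i$ on $\EC^a$ satisfy the relations of the nilHecke algebra $\NH_a=\END_{\sym_a}(\pol_a)$. Here $\pol_a=\Bbbk[x_1,\dots,x_a]$, its symmetric part is $\sym_a$, and $\tau_i$ is the divided difference operator. With our numbering, the dots $y_i$ and crossings $\sigma_i$ on $\FC^b$ satisfy the same relations. We need two more facts about $\UC$.
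\begin{itemize}
\item[(U1)] Let $\chi=(\FC\EC\epsilon')\circ(\FC\tau\FC)\circ(\eta'\EC\FC)\colon\EC\FC\one_n\to\FC\EC\one_n$ be the sideways crossing. Its two composites with the opposite sideways crossing equal $-1$ modulo morphisms that factor through $\one_n$.
\item[(U2)] Let $\beta$ be the clockwise bubble of degree two. Then $\beta$ on the left of an upward strand equals $\beta$ on its right plus $2x$.
\end{itemize}

The $p$-differential on $\UC$, called $\dif_1$ in \cite{EQ1}, obeys the Leibniz rule for both compositions. It is given by
\begin{equation}\label{eqn-dif-thin}
\begin{aligned}
\dif x_i&=x_i^2, & \dif\eta&=(1-n)\,x\eta, & \dif\eta'&=(x+\beta)\eta',\\
\dif\tau_i&=-x_i\tau_i-\tau_ix_{i+1},\quad & \dif\epsilon&=(1+n)\,\epsilon x,\quad & \dif\epsilon'&=\epsilon'(x-\beta),
\end{aligned}
\end{equation}
and likewise for $y_i,\sigma_i$. In these formulas $\beta$ lies in the outer region, of weight $n$. The ring $\END(\one_n)$ of bubbles is the ring $\Lambda$ of symmetric functions, with the differential induced by $z\mapsto z^2$ on each variable \cite[Corollary 4.8]{EQ1}.

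\begin{thm}[{\cite[Theorem 1.3 and \S3.2]{KL}}]\label{thm-basis}
Let $Z,Z'$ be thin words between the same weights. For each matching of their endpoints compatible with the orientations, choose a diagram with no closed components, no self-crossings and no two arcs crossing twice. Mark a point on each arc. For any such choices, the diagrams with arbitrary numbers of dots at the marked points form a basis of $\HOM(Z,Z')$ over $\Lambda$, acting in the rightmost region.
\end{thm}

\subsection{Divided powers as coinvariants}

Let $D_a\in\NH_a$ be the product of crossings for the longest permutation, and let $\delta_a=\prod_i x_i^{a-i}$. Then $D_a\delta_aD_a=D_a$. The thick calculus $\Uthick$ is obtained from $\UC$ by adjoining the image $\EC^{(a)}$ of the idempotent $\delta_aD_a$, and similarly $\FC^{(a)}$. Thus there are morphisms $s_a\colon\EC^{(a)}\to\EC^a$ and $m_a\colon\EC^a\to\EC^{(a)}$, of degree $-a(a-1)/2$, with $s_am_a=D_a$ and $m_a\delta_as_a=1$. The differential of \cite[\S5]{EQ2} extends \eqref{eqn-dif-thin} by
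\begin{equation}\label{eqn-dif-thick}
\dif s_a=-\sum_i(a-i)\,x_is_a,\qquad \dif m_a=-m_a\sum_i(i-1)\,x_i .
\end{equation}
With our numbering, the formulas for $\FC^{(a)}$ are the same, with $y_i$ for $x_i$. From now on a \emph{word} is a word in the $\EC^{(a)}$ and $\FC^{(a)}$. Forgetting the differential, every word is a retract of a thin word up to shift.

Let $\BC$ be the set of words
\begin{equation}\label{eqn-canonical}
\EC^{(a)}\FC^{(b)}\one_n\quad(n\le b-a),\qquad \FC^{(b)}\EC^{(a)}\one_n\quad(n\ge b-a),
\end{equation}
keeping only the first when $n=b-a$. The corresponding monomials form Lusztig's canonical basis of the generic integral form $\dot U_{\Z[q^{\pm1}]}$; for $n=b-a$ the two monomials are equal.

\begin{thm}[{\cite[\S9]{Lau}}]\label{thm-lauda}
Forget the differential. For $X,X'\in\BC$, the space $\HOM(X,X')$ vanishes in negative degrees. Its degree zero part is $\Bbbk$ if $X=X'$, and is zero otherwise. Every word is a finite direct sum of shifts of elements of $\BC$, and the graded multiplicities are the coefficients of its monomial in the canonical basis.
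\end{thm}

For a word $Z$, let $P(Z)=\HOM(-,Z)$ be the representable right $p$-DG module. For a module $M$ over a tensor product of nilHecke algebras, let $M_\circ$ denote its \emph{coinvariants}, the quotient of $M$ by the images of all the crossings. For instance, $\tau_i\pol_j$ consists of the polynomials symmetric in $x_i$ and $x_{i+1}$, so in every characteristic
\begin{equation}\label{eqn-wedge}
(\pol_j)_\circ=\ext{j}W,\qquad\text{where } W=\Bbbk[x].
\end{equation}

\begin{lemma}\label{lemma-coinv}
The functor $M\mapsto M_\circ$ is exact. Composition with $m_a\ot m_b$ identifies $P(\EC^a\FC^b\one_n)_\circ$ with $P(\EC^{(a)}\FC^{(b)}\one_n)$. The differential of the latter is induced by $\dif-\rho$, where
\[
\rho=\sum_{i=1}^a(i-1)x_i+\sum_{i=1}^b(i-1)y_i .
\]
The analogous statements hold for every word.
\end{lemma}

\begin{proof}
Since $\NH_a=\bigoplus_{w\in S_a}\tau_w\pol_a$, the right annihilator of $D_a$ is $\sum_i\tau_i\NH_a$. It contains $1-\delta_aD_a$. Hence $\sum_i\tau_iM=\ker D_a=(1-\delta_aD_a)M$ for every $\NH_a$-module $M$, which gives exactness. The morphism $m_a$ is a split epimorphism and $s_a$ is a split monomorphism, so composition with $m_a$ is surjective with the same kernel as $D_a=s_am_a$. Apply this to each block of strands. The differential is given by \eqref{eqn-dif-thick}.
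\end{proof}

\begin{lemma}\label{lemma-EE}
There is a finite-dimensional $p$-complex $G$ such that $P(\EC^{(a)}\EC^{(b)}\one_n)\cong G\ot P(\EC^{(a+b)}\one_n)$ as $p$-DG modules. The same holds for $\FC$.
\end{lemma}

\begin{proof}
Put $\ell=a+b$. Let $\ell_i=\ell$ for $i\le a$, and $\ell_i=b$ for $i>a$. For $f=x_1^{r_1}\cdots x_\ell^{r_\ell}$, equation \eqref{eqn-dif-thick} gives
\[
\dif\bigl((m_a\ot m_b)fs_\ell\bigr)=\sum_i(r_i+1-\ell_i)\,(m_a\ot m_b)\,x_if\,s_\ell .
\]
So the morphisms $(m_a\ot m_b)fs_\ell$ with all $r_i<\ell_i$ span a $p$-complex $G$, and composition $G\ot P(\EC^{(\ell)})\to P(\EC^{(a)}\EC^{(b)})$ commutes with $\dif$. We check that it is bijective.

By Morita theory, $\pol_\ell\ot_{\sym_\ell}D_\ell M\to M$ is bijective for every $\NH_\ell$-module $M$. Take $M=P(\EC^\ell)$, for which $D_\ell M=s_\ell P(\EC^{(\ell)})$, and pass to coinvariants for $\NH_a\ot\NH_b$. We get
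\[
P(\EC^{(a)}\EC^{(b)})\cong\bigl(\ext{a}W\ot\ext{b}W\bigr)\ot_{\sym_\ell}P(\EC^{(\ell)}).
\]
The operator $D_a\ot D_b$ identifies the first factor with $\sym_a\ot\sym_b$. It takes the span of our monomials to the span of the Schur polynomials $\pi_\lambda\ot1$ with $\lambda$ inside an $a\times b$ rectangle. These form the classical basis of $\sym_a\ot\sym_b$ over $\sym_\ell$. The proof for $\FC$ is identical, reading from the right.
\end{proof}

\subsection{Hopfological algebra}\label{subsec-hopf}

The words between two given weights form a $p$-DG category $\CC$. Let $\DC$ be its derived category of right $p$-DG modules, and $\DC^c$ the subcategory of compact objects. We use the following basic properties \cite{Kho,Qi1}.

Short exact sequences give exact triangles. A module is zero in $\DC$ exactly when it is \emph{acyclic}, meaning that its values are free over $H$. The tensor product of a free $H$-module with any $p$-complex is free. Suspension is the tensor product with $\Bbbk[1]=q^{2-2p}H/(\dif^{p-1})$, and $\Bbbk[2]\cong q^{-2p}\Bbbk$. The modules $q^iP(Z)$ are compact generators of $\DC$, and $\DC^c$ is their thick closure. For a $p$-complex $V$,
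\begin{equation}\label{eqn-yoneda}
\Hom_\DC(V\ot P(Z),M)=\Hom_{\DC(\Bbbk)}(V,M(Z)),
\end{equation}
where $\DC(\Bbbk)$ is the stable category of graded $H$-modules. Graded dimension identifies $K_0(\DC^c(\Bbbk))$ with $\OM$.

By definition, $K_0(\Uthick)$ is the direct sum of the $\OM$-modules $K_0(\DC^c)$ over all pairs of weights. Its product comes from derived induction along horizontal composition. This bifunctor $\star$ is exact in each variable, commutes with grading shifts, and satisfies $P(Z)\star P(Z')=P(ZZ')$.

We also quote two general results on triangulated categories.
\begin{itemize}
\item[(T1)] Let $\TC$ and $\LC$ be the thick and the localizing subcategories generated by a set of compact objects in a compactly generated category $\DC$. Then $\LC\cap\DC^c=\TC$, and $\DC^c/\TC\to\DC/\LC$ is fully faithful \cite[Theorem 2.1 and Lemma 2.2]{Nee}.
\item[(T2)] A triangulated category with a bounded $t$-structure is idempotent complete \cite{LC}.
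\end{itemize}

\section{Standard modules and dotted cups}\label{sec-standard}

Fix $n,d\in\Z$, and let $\CC$ consist of the words from weight $n$ to weight $n+2d$. We index the pairs $(a,b)$ of nonnegative integers with $a-b=d$ by $k=\min(a,b)$, and put
\[
T_k^+=\EC^a\FC^b\one_n,\qquad Y_k^+=\EC^{(a)}\FC^{(b)}\one_n,\qquad
T_k^-=\FC^b\EC^a\one_n,\qquad Y_k^-=\FC^{(b)}\EC^{(a)}\one_n .
\]
The sign is dropped when a statement applies to both. Let $M_k=P(T_k)$, which is a module over $A=\NH_a\ot\NH_b$, and let $N_k=P(Y_k)=(M_k)_\circ$.

\subsection{The cup filtration}

Let $c_r\colon T_k\to T_{k+1}$ insert a cup with $r$ dots between the two blocks of strands. It intertwines each crossing on $T_k$ with a crossing on $T_{k+1}$, so it induces a map
\[
\psi_r\colon N_k\longrightarrow N_{k+1}.
\]
The degree of $\psi^\pm_r$ is $2r+1\mp(n+d)$, independently of $k$. We give $x^r\in W$ this degree.

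\begin{defn}
For $0\le j\le k$, let $M_k^j\subset M_k$ be the $A$-submodule generated by $c_0^{\,j}M_{k-j}$, and let $M_k^{k+1}=0$. Put $N_k^j=(M_k^j)_\circ\subset N_k$ and $\overline M_k=M_k/M_k^1$. The \emph{standard module} is
\[
\Delta_k=N_k/N_k^1=(\overline M_k)_\circ .
\]
\end{defn}

\begin{prop}\label{prop-layers}
For $0\le j\le k$ there is an isomorphism of graded $\CC$-modules
\[
\ext{j}W\ot\Delta_{k-j}\longrightarrow N_k^j/N_k^{j+1},\qquad
x^{r_1}\wedge\dots\wedge x^{r_j}\ot f\longmapsto\psi_{r_1}\cdots\psi_{r_j}f .
\]
\end{prop}

\begin{proof}
Let $A'\cong\NH_j\ot\NH_j\ot\NH_{a-j}\ot\NH_{b-j}$ be the parabolic subalgebra of $A$ that separates the legs of the nested cups $c_0^{\,j}$ from the other strands. Then $A$ is a free right $A'$-module on the elements $\tau_v\sigma_w$, where $v$ and $w$ are shuffles. Let $g\in\NH_j$ act on the upward legs. A dot or crossing on the downward legs slides around the cups and multiplies $g$ on the right. Since $c_0^{\,j}M_{k-j}^1\subset M_k^{j+1}$, we obtain a surjection of $A$-modules
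\[
\mu\colon A\ot_{A'}(\NH_j\ot\overline M_{k-j})\longrightarrow M_k^j/M_k^{j+1},\qquad h\ot g\ot f\longmapsto h\,g\,c_0^{\,j}f .
\]

To see that $\mu$ is bijective, it suffices to evaluate at a thin word $Z$. Call an arc a cup if both its ends are on top. For each $l$, choose a $\Bbbk$-basis of $M_l(Z)$ by Theorem~\ref{thm-basis}, and let $B_l$ be the set of its elements without cups. A matching with $j$ cups is determined by the positions of their legs, a bijection between the upward and downward legs, and the remaining cup-free matching. Hence Theorem~\ref{thm-basis} shows that the diagrams
\begin{equation}\label{eqn-adapted}
\tau_v\sigma_w\;x^{\mathbf r}\tau_u\;c_0^{\,j}f
\qquad(0\le j\le k,\ \ v,w\text{ shuffles},\ \ \mathbf r\in\Z_{\ge0}^j,\ \ u\in S_j,\ \ f\in B_{k-j}),
\end{equation}
in which no two arcs cross twice, form a basis of $M_k(Z)$. Those with $j\ge1$ lie in $M_k^1$, so $B_k$ spans $\overline M_k(Z)$. This holds for every $k$, so the elements $\tau_v\sigma_w\ot x^{\mathbf r}\tau_u\ot f$ span the source of $\mu$. By descending induction on $j$, the space $M_k^j(Z)$ is spanned by the diagrams \eqref{eqn-adapted} with at least $j$ cups. Thus $\mu$ takes a spanning family to a basis, and is bijective.

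Now take coinvariants, which is exact. Let $A_0\subset A$ and $A_0'\subset A'$ be the subalgebras generated by crossings. For any $A'$-module $V$ we have $A\ot_{A'}V=A_0\ot_{A_0'}V$, and so $(A\ot_{A'}V)_\circ=\Bbbk\ot_{A_0'}V=V_\circ$. The source of $\mu$ therefore becomes
\[
\Bigl(\NH_j\Big/\sum_i(\tau_i\NH_j+\NH_j\tau_i)\Bigr)\ot\Delta_{k-j}=(\pol_j)_\circ\ot\Delta_{k-j},
\]
and \eqref{eqn-wedge} finishes the proof.
\end{proof}

Let $R=\sym_a\ot\sym_b\ot\Lambda$. It acts on $T_k$ by symmetric polynomials in the dots and by bubbles on the right. This action commutes with $A$, so $R$ also acts on $Y_k$.

\begin{lemma}\label{lemma-standard}
Let $I$ be the ideal of $\CC$ generated by the identities of thin words with fewer than $a+b$ strands. Then $M_k^1=I(-,T_k)$, and $\Delta_k$ is a $p$-DG quotient of $N_k$. Moreover, $\Delta_k(Y_l)=0$ for $l<k$, and $\Delta_k(Y_k)\cong R$ as a $p$-complex.
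\end{lemma}

\begin{proof}
By definition $M_k^1\subset I(-,T_k)$. Every matching from a shorter word to $T_k$ has a cup, so $\overline M_k$ vanishes on shorter thin words, by \eqref{eqn-adapted}. This gives the reverse inclusion, and also $\Delta_k(Y_l)=0$. The ideal $I$ is $\dif$-stable by the Leibniz rule.

In a cup-free matching of $T_k$ with itself, all arcs go from bottom to top. Hence the algebra $\overline M_k(T_k)=\END_{\CC/I}(T_k)$ is $A\ot\Lambda$. Truncating by the idempotent $\delta_aD_a\ot\delta_bD_b$ gives $\Delta_k(Y_k)\cong R$. Here $f\in R$ corresponds to the endomorphism $\hat f$ with $\hat fm=mf$, where $m\colon T_k\to Y_k$ merges both blocks. As $\dif m=-m\rho$ and $\rho$ commutes with $f$, differentiation gives $\dif(\hat f)\,m=m\,\dif f$.
\end{proof}

\subsection{The differential on the layers}

\begin{lemma}\label{lemma-dif-cups}
Let $\omega=\beta+\sum_ix_i-\sum_iy_i\in R$, acting on each $N_k^-$. Then $\omega\psi_r^-=\psi_r^-\omega$, and
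\[
[\dif,\psi_r^+]=(r+1-n-d)\,\psi_{r+1}^+,\qquad [\dif,\psi_r^-]=(r+1)\,\psi_{r+1}^-+\psi_r^-\omega .
\]
\end{lemma}

\begin{proof}
The first claim holds because the dots on the two legs of a cup are equal. By Lemma~\ref{lemma-coinv}, the map $[\dif,\psi_r]$ is induced by $\dif c_r-(\rho c_r-c_r\rho)$.

For the sign $+$, the cup is inserted in a region of weight $n-2b$, and its legs have numbers $a+1$ and $b+1$. Thus
\[
\dif c_r=(r+1-n+2b)\,c_{r+1},\qquad \rho c_r-c_r\rho=(a+b)\,c_{r+1}.
\]
For the sign $-$, both legs have number $1$, and all other numbers increase by one. Moving the bubble in $\dif\eta'$ to the right by (U2), we find
\[
\dif c_r=(r+1)\,c_{r+1}+c_r\Bigl(\beta+2\sum_ix_i\Bigr),\qquad
\rho c_r-c_r\rho=c_r\Bigl(\sum_ix_i+\sum_iy_i\Bigr).
\]
Subtracting gives the two formulas.
\end{proof}

Let $W^+$ and $W^-$ denote $W$ with the $p$-differentials $x^r\mapsto(r+1-n-d)x^{r+1}$ and $x^r\mapsto(r+1)x^{r+1}$, respectively. Note that $W^-$ is free over $H$, on $1,x^p,x^{2p},\dots$.

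\begin{cor}\label{cor-layers}
Each $N_k^j$ is a $p$-DG submodule. The $j$-th layer of $P(Y_k^+)$ is isomorphic to $\ext{j}W^+\ot\Delta^+_{k-j}$ as a $p$-DG module. The $j$-th layer of $P(Y_k^-)$ is isomorphic to $\ext{j}W^-\ot\Delta^-_{k-j}$ if $p$ divides $j$, and is acyclic otherwise.
\end{cor}

\begin{proof}
By Proposition~\ref{prop-layers}, $N_k^j$ is the sum of the images of the maps $\psi_{r_1}\cdots\psi_{r_j}$. So Lemma~\ref{lemma-dif-cups} shows that it is $\dif$-stable, and that the layers are
\[
\ext{j}W^+\ot(\Delta^+_{k-j},\,\dif)\qquad\text{and}\qquad\ext{j}W^-\ot(\Delta^-_{k-j},\,\dif+j\omega).
\]
Only the second layer, for $p\nmid j$, needs further comment. The composite of coproduct and product
\[
\ext{j}W^-\longrightarrow W^-\ot\ext{j-1}W^-\longrightarrow\ext{j}W^-
\]
is multiplication by $j$, and both maps commute with $\dif$. So $\ext{j}W^-$ is a summand of a free $H$-module, and is free. The $p$-th power of the differential on the layer is $1\ot(\dif+j\omega)^p$, whence $(\dif+j\omega)^p=0$. Each value of the layer is therefore the tensor product of a free $H$-module with a $p$-complex.
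\end{proof}

\subsection{Comparing the two orders}

\begin{lemma}\label{lemma-compare}
The $p$-DG modules $\Delta_k^+$ and $\Delta_k^-$ are isomorphic.
\end{lemma}

\begin{proof}
We first show that the degree zero morphism $\chi$ satisfies $\dif\chi=0$. The bubbles produced by its cup and cap lie between the two upward strands of $\FC\EC\EC\FC$. By (U2), each equals $\beta+2x_2$, with $\beta$ now to the right of both strands. So the cup, the crossing and the cap together replace $\tau$ by
\begin{equation}\label{eqn-chi}
\tau(x_1+2x_2+\beta)-(x_1\tau+\tau x_2)-(x_2+\beta)\tau=\tau(x_1+x_2)-(x_1+x_2)\tau=0 .
\end{equation}

Let $\chi_k\colon T_k^+\to T_k^-$ move all upward strands past all downward strands, using $ab$ copies of $\chi$. Then $\dif\chi_k=0$, and $\chi_k$ is invertible modulo $I$ by (U1). Rotating the nilHecke relations shows that the crossings $\tau_i,\sigma_i$ slide through $\chi_k$, and that dots slide through it modulo $I$. By Lemma~\ref{lemma-standard}, $\chi_k$ thus induces an isomorphism $\overline M{}^+_k\to\overline M{}^-_k$ commuting with $A$ and with $\dif$, and hence with $\dif-\rho$. Now take coinvariants.
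\end{proof}

\begin{example}
Let $a=b=1$. Then $P(\FC\EC\one_n)\to\Delta_1$ has acyclic kernel, while $P(\EC\FC\one_n)\to\Delta_1$ has kernel $W^+\ot P(\one_n)$. For $n\ge0$, the $p$-complex $W^+$ is the direct sum of a free module and the span of $1,x,\dots,x^{n-1}$. This is the relation $(EF-FE)1_n=[n]1_n$.
\end{example}

\section{The Grothendieck group from the cup filtration}\label{sec-main}

\subsection{The main theorem}

Let $\dot U=\dot U_{\Z[q^{\pm1}]}\ot_{\Z[q^{\pm1}]}\OM$. Besides the canonical basis, it has the $\OM$-basis consisting of all $E^{(a)}F^{(b)}1_n$ with $a,b\ge0$ and $n\in\Z$ \cite[\S23.2]{Lus}. Write $|Z|\in\dot U$ for the monomial corresponding to a word $Z$.

\begin{thm}[Elias--Qi]\label{thm-main}
There is an isomorphism of $\OM$-algebras $K_0(\Uthick)\to\dot U$ sending $[P(Z)]$ to $|Z|$ for every word $Z$. In particular, the classes of the modules represented by the words \eqref{eqn-canonical} are sent to Lusztig's canonical basis.
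\end{thm}

\begin{proof}
For $X\in\BC$, define a left module by
\[
L_X(Z)=\HOM(X,Z)\Big/\sum_{X'\in\BC}\HOM(X',Z)\circ\HOM^{>0}(X,X').
\]
The denominator is $\dif$-stable because $\dif$ raises degrees, so $L_X$ is a $p$-DG module. By Theorem~\ref{thm-lauda}, its value on $X'\in\BC$ is $\Bbbk$ if $X'=X$, and zero otherwise. By additivity, $L_X(Z)$ is finite-dimensional, and its graded dimension is the coefficient of $|X|$ in $|Z|$.

The derived tensor product with $L_X$ sends $P(Z)$ to $L_X(Z)$. It therefore maps $\DC^c$ to $\DC^c(\Bbbk)$, and induces an $\OM$-linear map $\phi_X\colon K_0(\Uthick)\to\OM$. By Proposition~\ref{prop-span} below, representable classes span $K_0(\Uthick)$. Hence $\phi=\sum_X\phi_X(-)\,|X|$ is a well-defined map to $\dot U$, with $\phi[P(Z)]=|Z|$. It is multiplicative since $P(Z)\star P(Z')=P(ZZ')$. It takes the spanning family of Proposition~\ref{prop-span} to a basis, so it is bijective.
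\end{proof}

\begin{prop}\label{prop-span}
The classes $[P(\EC^{(a)}\FC^{(b)}\one_n)]$, for $a,b\ge0$ and $n\in\Z$, span $K_0(\Uthick)$ over $\OM$.
\end{prop}

\begin{rmk}
The theorem for left modules is equivalent. The duality $\HOM_\CC(-,\CC)$ exchanges the two compact derived categories, preserves representables and inverts $q$, while the bar involution of $\dot U$ inverts $q$ and fixes every $|Z|$.
\end{rmk}

It remains to prove Proposition~\ref{prop-span}. In the notation of \S\ref{sec-standard}, let $\TC_k$ and $\LC_k$ be the thick and the localizing subcategories of $\DC$ generated by the grading shifts of $P(Y_0^+),\dots,P(Y_k^+)$. Put $\TC_{-1}=\LC_{-1}=0$ and $\TC=\bigcup_k\TC_k$.

\subsection{Generating the compact derived category}

\begin{lemma}\label{lemma-generate}
The kernel of $P(Y_k^+)\to\Delta_k^+$ lies in $\LC_{k-1}$, and $\TC=\DC^c$.
\end{lemma}

\begin{proof}
Every $p$-complex has a finite filtration whose subquotients have zero differential. So $\LC_k$ is closed under tensoring with $p$-complexes. By Corollary~\ref{cor-layers} and induction on $k$, the kernel lies in $\LC_{k-1}$ and $\Delta_k^+$ lies in $\LC_k$. Corollary~\ref{cor-layers} and Lemma~\ref{lemma-compare} then give $P(Y_k^-)\in\LC_k$. This module is compact, so it lies in $\TC_k$ by (T1).

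Now let the weights vary. By Lemma~\ref{lemma-EE}, the functors $P(\EC^{(i)})\star-$ and $-\star P(\FC^{(i)})$ preserve $\TC$. We have just seen that $P(\FC^{(i)}\EC^{(a)})\in\TC$, so $P(\FC^{(i)}\EC^{(a)}\FC^{(b)})\in\TC$. Thus $P(\FC^{(i)})\star-$ preserves $\TC$ as well. Since $P(\one_n)\in\TC$, all representable modules lie in the thick subcategory $\TC$.
\end{proof}

\subsection{Checking that summands give no new classes}

We must still pass from thick generation to generation by cones alone. The tool is a known lemma on simple-minded collections \cite{KY,Sch}, whose proof we recall.

\begin{lemma}\label{lemma-simple}
Let $\{S_i\}$ be objects of a $\Bbbk$-linear triangulated category with $\Hom(S_i,S_j)=\delta_{ij}\Bbbk$ and $\Hom(S_i[t],S_j)=0$ for $t>0$. Then the strictly full triangulated subcategory they generate is thick.
\end{lemma}

\begin{proof}
An object of this subcategory is an iterated extension of objects $S_{i_1}[t_1],\dots,S_{i_r}[t_r]$, listed from subobject to quotient. If $t_l<t_{l+1}$, the connecting map $S_{i_{l+1}}[t_{l+1}]\to S_{i_l}[t_l+1]$ is zero or invertible. By the octahedral axiom, the two factors can then be interchanged or deleted, respectively. So we may assume $t_1\ge\dots\ge t_r$. Cutting this list between $t\ge0$ and $t<0$ gives the truncation triangles of a bounded $t$-structure, whose two halves are the extension closures of the $S_i[t]$ with $t\ge0$ and with $t<0$. By (T2) the subcategory is idempotent complete, hence thick.
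\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-span}]
Fix $k$, and let $\QC=\TC_k/\TC_{k-1}$. We claim that the objects $S_i=q^iP(Y_k^+)$, for $0\le i\le 2p-3$, satisfy the hypotheses of Lemma~\ref{lemma-simple} in $\QC$.

By Lemma~\ref{lemma-generate}, $S_j\cong q^j\Delta_k^+$ in $\DC/\LC_{k-1}$. By Lemma~\ref{lemma-standard} and \eqref{eqn-yoneda}, there are no nonzero maps from $\LC_{k-1}$ to $q^j\Delta_k^+$, so maps into $q^j\Delta_k^+$ are the same in $\DC/\LC_{k-1}$ as in $\DC$. With (T1), this gives
\begin{equation}\label{eqn-stratum}
\Hom_\QC(S_i[t],S_j)=\Hom_\DC(S_i[t],q^j\Delta_k^+)=\Hom_{\DC(\Bbbk)}(q^{i-j}\Bbbk[t],R).
\end{equation}
For $t>0$, the object $\Bbbk[t]$ is represented by a cyclic $H$-module generated in degree at most $2-2p$. As $i-j\le2p-3$ and $R$ is nonnegatively graded, \eqref{eqn-stratum} vanishes.

For $t=0$, the space \eqref{eqn-stratum} is the kernel of $\dif$ on the degree $i-j$ part of $R$. Since $R^0=\Bbbk$, it suffices to show that $\dif$ is injective on $R$ in degrees strictly between $0$ and $2p$. In degrees at most $2p$, the ring $R$ embeds, compatibly with $\dif$, in some $\Bbbk[z_1,\dots,z_N]$ with $\dif z_i=z_i^2$. Now $\Bbbk[z]=\Bbbk\oplus z\Bbbk[z]$, and the second summand is free over $H$. So the augmentation ideal of $\Bbbk[z_1,\dots,z_N]$ is free over $H$, with generators in degrees at least $2$. Its cycles lie in degrees at least $2p$, which proves the claim.

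The acyclic module $H\ot P(Y_k^+)$ is filtered by $P(Y_k^+),q^2P(Y_k^+),\dots,q^{2p-2}P(Y_k^+)$. Hence the triangulated subcategory of $\QC$ generated by the $S_i$ contains every grading shift of $P(Y_k^+)$. It is thick by Lemma~\ref{lemma-simple}, so it is all of $\QC$. Thus $[P(Y_k^+)]$ spans $K_0(\QC)$ over $\OM$. The exact sequence
\[
K_0(\TC_{k-1})\longrightarrow K_0(\TC_k)\longrightarrow K_0(\QC)\longrightarrow0
\]
shows by induction that the classes $[P(Y_l^+)]$ with $l\le k$ span $K_0(\TC_k)$. Since $\DC^c=\bigcup_k\TC_k$ by Lemma~\ref{lemma-generate}, the proposition follows.
\end{proof}

\end{document}
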